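\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CPb}{\overline{\CC P^2}}
\newcommand{\Int}{\mathrm{Int\,}}
\title{Exotic Mazur manifolds with trisection genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We construct infinitely many exotic pairs of contractible Stein $4$-manifolds in which both members have trisection genus $3$. This lowers the smallest known value from $4$ and answers a question of Takahashi. Every larger genus is also realized by infinitely many exotic pairs. In addition, we classify the $4$-manifolds with boundary of trisection genus at most $1$, and find no exotic pair among them.
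\end{abstract}
\maketitle

\section{Introduction}

A \textit{trisection}, in the sense of Gay and Kirby~\cite{GK}, cuts a smooth $4$-manifold into three $1$-handlebodies whose common intersection is a surface. When the manifold has non-empty connected boundary, the decomposition is called a \textit{relative trisection}, and it induces an open book on the boundary. The least possible genus of the central surface is the \textit{trisection genus} $g(X)$ of the manifold $X$.

It is unknown whether this invariant can distinguish smooth structures. Call two smooth manifolds an \textit{exotic pair} if they are homeomorphic and not diffeomorphic. Lambert-Cole and Meier~\cite{LCM} conjectured that trisection genus is additive, and observed that additivity implies the following statement. The case with boundary is discussed in \cite{Tak23}.

\begin{conj}\label{conj}
The two members of an exotic pair have equal trisection genus.
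\end{conj}

A related problem is to decide how small the genus of an exotic pair can be. Takahashi~\cite{Tak23} found an exotic pair of $4$-manifolds with boundary, with $b_2=1$, whose members both have trisection genus $4$. He asked whether there is an exotic pair whose members have the same genus less than $4$. To our knowledge, $4$ has remained the smallest known value. More recently, he obtained infinitely many exotic pairs of genus at most $6$ \cite{Tak26b}.

Our main result answers his question. Recall that a contractible $4$-manifold is of \textit{Mazur type} if it can be built with one handle of each index $0$, $1$ and $2$.

\begin{thm}\label{main}
For every integer $g\geq3$, there are infinitely many exotic pairs $(X_1,X_2)$ of simply-connected $4$-manifolds with boundary such that $g(X_1)=g(X_2)=g$. For $g=3$, both $X_1$ and $X_2$ can be taken to be Stein manifolds of Mazur type.
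\end{thm}

The members of each pair are homeomorphic as oriented manifolds, and are not diffeomorphic with either orientation.

The examples come from a single family of open books. The page is a sphere with four holes, and the monodromy is
\begin{equation}\label{eq:phi}
\varphi_m=t_x^{m+1}\,t_y^{2m}\,t_z^{3m}\,t_x^{6m}\,t_y^{5m}\,t_z^{4m}\cdot t_1^{-7m-1}\,t_2^{-7m-1}\,t_3^{-7m+1}\,t_4^{-7m}.
\end{equation}
Here $t_1,\dots,t_4$ are the boundary twists, and the curves $x,y,z$ separate the holes into two pairs in the three possible ways. Capping off either the first or the second hole reduces $\varphi_m$ to $t_3$. Each capping therefore presents the $3$-manifold as a surgery on a closed $1$-braid in $S^1\times S^2$, and so yields a Mazur-type filling. We show that a $2$-handle along a closed $1$-braid costs only two units of trisection genus, however complicated the braid is (Proposition~\ref{prop:braid}). This gives genus-$3$ relative trisections of both fillings. For large $m$, one binding component is slice in the first filling and not in the second, and every diffeomorphism of the boundary preserves this knot up to isotopy.

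Several ingredients have precedents. The first exotic contractible $4$-manifolds are due to Akbulut and Ruberman~\cite{AR}, and the first of Mazur type to Hayden, Mark and Piccirillo~\cite{HMP}; see also \cite{HP}. From these works we borrow the strategy of making a relative obstruction absolute by controlling the symmetries of the boundary. Our sliceness obstruction is that of Akbulut and Matveyev~\cite{AM}. Genus-$3$ relative trisections of corks and of other Mazur-type manifolds were constructed in \cite{Tak22,Tak23}, and we use the lower bound of \cite{Tak22}.

Our second result limits any further improvement.

\begin{thm}\label{main:one}
Let $X$ be a $4$-manifold with boundary such that $g(X)\leq1$. Then, up to orientation, $X$ is diffeomorphic to $Y\natural(\natural^n S^1\times D^3)$ for some $n\geq0$, where $Y$ is one of
\[
D^4,\qquad \CC P^2-\Int D^4,\qquad (S^1\times S^3)-\Int D^4,\qquad V,
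\]
and $V$ is a fixed rational homology ball with $H_1(V)\cong\ZZ/2$. In particular, no two such manifolds form an exotic pair.
\end{thm}

This extends work of Asano and Takahashi~\cite{AT}, who treated Stein fillings of planar contact manifolds and diagrams of type $(1,2;0,3)$. By Theorems~\ref{main} and \ref{main:one}, the least $g$ for which some exotic pair with boundary has both genera at most $g$ is either $2$ or $3$. We do not decide between these two values.

\section{Preliminaries}

Manifolds are compact, connected, oriented and smooth, and every $4$-manifold with boundary has connected boundary. We write $t_C$ for the right-handed Dehn twist along a curve $C$, and $I=[0,1]$.

\subsection{Relative trisections}

We follow \cite{GK,CGP}. A $(g,k;p,b)$-relative trisection has a central surface $\Sigma$ of genus $g$ with $b$ boundary components and three sectors diffeomorphic to $\natural^kS^1\times D^3$. It induces an open book whose page has genus $p$ and $b$ boundary components. The parameters satisfy $2p+b-1\leq k\leq g+p+b-1$.

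Such a trisection is determined by a diagram $(\Sigma;\alpha,\beta,\gamma)$, in which each of $\alpha,\beta,\gamma$ is a family of $g-p$ disjoint simple closed curves. The condition on the diagram is that any two of the families can be made standard by handle slides and a diffeomorphism. Every diagram with this property comes from a relative trisection \cite[Theorem~3]{CGP}.

We call two families \textit{dual} if they can be ordered so that the $i$-th curve of the first meets the $j$-th curve of the second transversely in exactly $\delta_{ij}$ points. The standard pair of type $(g,b-1;0,b)$ is a dual pair of families of $g$ curves. We use the following description of the trisected manifold.

\begin{lem}[{\cite{GK}, \cite[Section~2.2]{KM}}]\label{lem:handle}
Let $(\Sigma;\alpha,\beta,\gamma)$ be a diagram of type $(g,b-1;0,b)$ in which $\beta$ is dual to both $\alpha$ and $\gamma$. Let $R$ be the planar surface with $b$ boundary components. Embed $\Sigma$ as a Heegaard surface in $R\times I\subset\partial(R\times D^2)$ so that $\alpha$ bounds disks below $\Sigma$ and $\beta$ bounds disks above it. Then, up to orientation, the trisected manifold is obtained from $R\times D^2$ by attaching $2$-handles along $\gamma$ with the surface framing.
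\end{lem}

\begin{lem}[{Takahashi~\cite[Corollary~4.2]{Tak22}}]\label{lem:lower}
If $\partial X$ is hyperbolic, then $g(X)\geq\chi(X)+2$.
\end{lem}

\subsection{Open books and closed $1$-braids}\label{sub:braid}

Let $M(Q,\varphi)$ be the open book with page $Q$ and monodromy $\varphi$. We identify $M(Q,\mathrm{id})$ with $\partial(Q\times D^2)=(Q\times S^1)\cup(\partial Q\times D^2)$. Surgery along a curve $C$ in a page, with coefficient $-1/e$ relative to the page framing, inserts $t_C^e$ into the monodromy.

A \textit{closed $1$-braid} is a knot in $\Int Q\times S^1$ that meets each page transversely in one point. It is the graph of a loop in $Q$, and homotopic loops give isotopic knots. A framed closed $1$-braid is the trace of a motion of a disk $\Delta\subset Q$ which returns $\Delta$ to its initial position. The complement of this trace in $Q\times S^1$ is the mapping torus of a mapping class $\psi$ of $P=Q-\Int\Delta$, and the orbit of a point of $\partial\Delta$ is the framing curve. We call $\psi$ the \textit{monodromy} of the framed braid.

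Attaching a $2$-handle to $Q\times D^2$ along the framed braid gives a $4$-manifold with boundary $M(P,\psi)$. The belt circle is the binding component corresponding to $\partial\Delta$, and the cocore induces the page framing on it. Monodromies are computed by two standard rules (see \cite[Section~4.2]{FM}).
\begin{itemize}
\item[(a)] Let $A\cong\RR/\ZZ\times[-2,2]$ be an annulus in $Q$ that contains $\Delta$ in its interior, and let $\partial A=C\cup C'$. Translating $\Delta$ once around $A$, in the appropriate direction, has monodromy $t_Ct_{C'}^{-1}$. The monodromies of successive motions multiply.
\item[(b)] Raising the framing by $1$ multiplies $\psi$ by $t_{\partial\Delta}$. Indeed, both changes are effected by $-1$-surgery on a meridian of the braid.
\end{itemize}

\subsection{Stein structures}\label{sub:stein}

Suppose that finitely many homologically non-trivial simple closed curves are given in distinct pages of $\partial(Q\times D^2)$. By Legendrian realization, $Q\times D^2$ has a Stein structure for which these curves are Legendrian and their contact framings are the page framings (see \cite{Etn,OzbSti}).

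A Stein structure extends over $2$-handles attached along a Legendrian link with framing one less than the contact framing. The first Chern class is then represented by the cochain that assigns to each $2$-handle the rotation number of its attaching circle \cite{Eli,Gom}. A stabilization of a Legendrian knot lowers the contact framing by $1$, and changes the rotation number by $1$ or $-1$ at our choice.

We also need a well-known form of the adjunction inequality.

\begin{lem}\label{lem:adj}
Let $Z$ be a Stein $4$-manifold, and let $\zeta\in H_2(Z)$ satisfy $\zeta\cdot\zeta=-1$. If $\zeta$ is represented by a smoothly embedded sphere in $Z\#r\CPb$ for some $r\geq0$, then $|\langle c_1(Z),\zeta\rangle|\leq1$.
\end{lem}

\begin{proof}
By Lisca and Mati\'c~\cite{LM}, $Z$ embeds in a K\"ahler surface $S$ with $b_2^+>1$ so that $c_1(S)$ restricts to $c_1(Z)$. The blow-up $S\#r\CPb$ has Seiberg--Witten simple type, and its canonical class $K$ is a basic class. Adding a trivial handle to the sphere, we represent $\zeta$ by a torus. The adjunction inequality for surfaces of positive genus and negative square \cite{OS} gives $|\langle K,\zeta\rangle|+\zeta\cdot\zeta\leq0$.
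\end{proof}

\section{Relative trisections from closed $1$-braids}

This section supplies the upper bound in Theorem~\ref{main}. As in \cite{GK,CGP2}, we obtain the central surface by tubing a page along the attaching link. The point is that, after a cancelling pair of handles is introduced, each component needs only one tube.

\begin{prop}\label{prop:braid}
Let $Q$ be a planar surface with $b$ boundary components, and let $\ell_1,\dots,\ell_r$ be disjoint simple closed curves in $\Int Q$, where $r\geq0$. Let $Q_0$ be a component of $Q-\bigcup_j\ell_j$ that meets $\partial Q$, and let $c\subset Q_0\times S^1$ be a closed $1$-braid. Form $X$ from $Q\times D^2$ by attaching a $2$-handle along $c$ with any framing, and $2$-handles along the curves $\ell_j\times\{\mathrm{pt}\}$ with framings $\pm1$ relative to the page. Then $X$ admits an $(r+2,b;0,b+1)$-relative trisection.
\end{prop}

\begin{proof}
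\textit{Step 1: a bridge position for $c$.}
Take a disk $E\subset Q_0$ that meets $\partial Q$ in an arc. Inside $E$, choose:
\begin{itemize}
\item a disk $D\subset\Int E$, whose boundary $\ell_0$ is divided into two arcs $\ell_0^+$ and $\ell_0^-$;
\item a smaller disk $D'\subset\Int D$, and an arc $\delta$ from $\partial D'$ to $\partial Q$ that crosses $\ell_0$ once;
\item points $v\in\Int D-(D'\cup\delta)$ and $u\in\Int E-(D\cup\delta)$;
\item arcs $c^-$ and $c_0^+$ from $v$ to $u$ in $E-(D'\cup\delta)$, with disjoint interiors, each crossing $\ell_0$ exactly once: $c^-$ in $\ell_0^+$, and $c_0^+$ in $\ell_0^-$.
\end{itemize}

The loop underlying $c$ can be homotoped in $Q_0$ to a loop based at $u$ and disjoint from $D\cup\delta$. Let $f_s$ $(s\in I)$ be an isotopy, supported in $\Int Q_0-(D\cup\delta)$, that drags $u$ along this loop. Regarding $I$ as an arc of $S^1$, we may assume that
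\[
c=\{(f_s(u),s)\mid s\in I\}\cup\bigl(\{u\}\times(S^1-I)\bigr).
\]

We move $c$ by three isotopies, all disjoint from $\ell_1,\dots,\ell_r$. First, push the second part of $c$ across $E$, so that it becomes the union of $c^-\times\{0\}$, $\{v\}\times(S^1-I)$ and $c_0^+\times\{1\}$. Second, join $v$ to $\partial Q$ by an arc in $D\cup\delta$ that meets $c^-\cup c_0^+$ only in $v$. The product of this arc with $S^1$, together with a meridian disk of the binding, is a disk bounded by $\{v\}\times S^1$. Its interior misses the knot, so we may replace $\{v\}\times(S^1-I)$ by $\{v\}\times I$. Third, lower the top arc through the arcs $f_sf_1^{-1}(c_0^+)\times\{s\}$, shortening the two strands below it.

Put $c^+=f_1^{-1}(c_0^+)$. We have shown that $c$ is isotopic to the knot obtained by pushing the interior of $c^-$ below a page and the interior of $c^+$ above it. Since $f_1$ is the identity on $D\cup\delta$, the arc $c^+$ misses $D'\cup\delta$ and crosses $\ell_0$ exactly once, in $\ell_0^-$.

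\textit{Step 2: a cancelling pair.}
Let $R=Q-\Int D'$, a planar surface with $b+1$ boundary components. Divide each $\ell_j$ with $j\geq1$ into two arcs $\ell_j^\pm$. As $K$ ranges over $c,\ell_0,\dots,\ell_r$, the arcs $K^-$ are pairwise disjoint, and so are the arcs $K^+$. Push the former below and the latter above the middle level of $R\times I$. This gives a link $L$ with $r+2$ components. Give $\ell_0$ the page framing, and keep the framings of the other components.

Cutting $R$ along $\delta$ gives a copy of $Q$. Thus $R\times D^2$ is $Q\times D^2$ with a $1$-handle attached, whose cocore is $\delta\times D^2$. The component $\ell_0$ passes over this handle once, and the other components miss it. Cancelling these two handles, we see that attaching $2$-handles to $R\times D^2$ along $L$ gives $X$.

\textit{Step 3: the diagram.}
Let $\Sigma$ be the middle level of $R\times I$, tubed along the $r+2$ lower arcs of $L$. It has genus $r+2$ and $b+1$ boundary components. For each component $K$, define three curves on $\Sigma$:
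\begin{itemize}
\item $\beta_K$ is a meridian of the tube belonging to $K$;
\item $\alpha_K$ is the union of $K^-$ and an arc along the upper side of this tube, so that it bounds a disk between the tube and the middle level;
\item $\gamma_K$ is the union of $K^+$ and an arc running once along this tube.
\end{itemize}
Then $\Sigma$ is a Heegaard surface of $R\times I$, with $\alpha$ bounding disks below and $\beta$ bounding disks above. The family $\beta$ is dual to both $\alpha$ and $\gamma$, and the link $\gamma$ is isotopic to $L$.

Winding $\gamma_K$ once around its tube changes its surface framing by $1$. We choose the windings so that the surface framings are those of $L$. For $K=\ell_j$, the page framing corresponds to the arc along the underside of the tube, which misses $\alpha_K$, and the framings $\pm1$ correspond to arcs meeting $\alpha_K$ once. Hence the intersections of $\gamma$ with $\alpha$ are as follows:
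\begin{itemize}
\item for $j\geq1$, the curve $\gamma_{\ell_j}$ meets $\alpha_{\ell_j}$ once and misses the other $\alpha$ curves;
\item $\gamma_{\ell_0}$ meets $\alpha_c$ once and misses the other $\alpha$ curves;
\item $\gamma_c$ meets $\alpha_{\ell_0}$ once, misses $\alpha_{\ell_j}$ for $j\geq1$, and may meet $\alpha_c$ many times.
\end{itemize}

Take a point of $\gamma_c\cap\alpha_c$ that is adjacent along $\alpha_c$ to the point $\gamma_{\ell_0}\cap\alpha_c$. Sliding $\gamma_c$ over $\gamma_{\ell_0}$ along the subarc of $\alpha_c$ between these points removes the chosen intersection. It creates no new ones, because $\gamma_{\ell_0}$ misses the other $\alpha$ curves. After finitely many such slides, $\gamma$ is dual to $\alpha$.

Therefore $(\Sigma;\alpha,\beta,\gamma)$ is a relative trisection diagram of type $(r+2,b;0,b+1)$. By Lemma~\ref{lem:handle} and Step~2, it represents $X$ up to orientation.
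\end{proof}

\section{Trisection genera of exotic Mazur manifolds}

\subsection{The manifolds}

Let $P$ be a sphere with four holes, with boundary components $\partial_1,\dots,\partial_4$, and let $t_n$ be the twist along a curve parallel to $\partial_n$. Fix simple closed curves $x$, $y$ and $z$ that separate the boundary components according to the partitions $12|34$, $23|14$ and $13|24$, respectively. For $m\geq1$, define $\varphi_m$ by \eqref{eq:phi}. Put $M_m=M(P,\varphi_m)$, and let $B_n\subset M_m$ be the binding component corresponding to $\partial_n$. We abbreviate
\[
(C_1,\dots,C_6)=(x,y,z,x,y,z),\qquad (e_1,\dots,e_6)=(m+1,2m,3m,6m,5m,4m).
\]
The total exponents of $t_x$, $t_y$ and $t_z$ are $7m+1$, $7m$ and $7m$.

Let $i\in\{1,2\}$ and $i'=3-i$. Capping off $\partial_i$ with a disk $\Delta_i$ gives a pair of pants $Q_i$. In $Q_i$, each $C_j$ cobounds an annulus containing $\Delta_i$ with a boundary component $\partial_{n(j)}$. For $i=1$, the curves $x,y,z$ correspond in this way to $\partial_2,\partial_4,\partial_3$. For $i=2$, they correspond to $\partial_1,\partial_3,\partial_4$. Since boundary twists are central, in both cases
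\begin{equation}\label{eq:factor}
\varphi_m=\prod_{j=1}^6\bigl(t_{C_j}t_{n(j)}^{-1}\bigr)^{e_j}\cdot t_i^{-7m-1}\cdot t_3.
\end{equation}

Fix a thin collar of $\partial Q_i$, and curves $a_3$ and $a_{i'}$ in its interior parallel to $\partial_3$ and $\partial_{i'}$. Let $A_j$ be the annulus between $C_j$ and the collar of $\partial_{n(j)}$. Choose six disjoint intervals $J_1,\dots,J_6\subset S^1$, in the cyclic order corresponding to the product in \eqref{eq:factor}. Let $c_i$ be the closed $1$-braid that translates $\Delta_i$ around $A_j$ exactly $e_j$ times during $J_j$, and is at rest otherwise. We choose the directions as in rule~(a) of Subsection~\ref{sub:braid}, so that the monodromy is $\prod_j(t_{C_j}t_{n(j)}^{-1})^{e_j}$. The framing given by this motion is called the \textit{reference framing}.

\begin{defi}
Let $W_i(m)$ be obtained from $Q_i\times D^2$ by attaching two $2$-handles. One is attached along $a_3$ with framing $-1$ relative to the page. The other is attached along $c_i$ with framing $-7m-1$ relative to the reference framing.
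\end{defi}

\begin{lem}\label{lem:mazur}
The manifold $W_i(m)$ is of Mazur type and has boundary $M_m$. The knot $B_i$ bounds a smoothly embedded disk in $W_i(m)$, and its page framing is its Seifert framing.
\end{lem}

\begin{proof}
The boundary is $M_m$ by \eqref{eq:factor} and rule~(b).

The handle along $a_3$ cancels one of the two $1$-handles of $Q_i\times D^2$. The result is $S^1\times D^3$, with first homology generated by $[\partial_{i'}]$. In each of the six translations, the right-handed twist occurs on the side away from $\partial Q_i$. Hence either all six follow the boundary orientation of $Q_i$, or all six oppose it. In $H_1(Q_i)$ we obtain
\begin{equation}\label{eq:class}
\pm[c_i]=(7m+1)[\partial_{i'}]+7m[\partial_3]+7m[\partial_4]=[\partial_{i'}].
\end{equation}
So the second $2$-handle is attached along a generator of $\pi_1(S^1\times D^3)$, and $W_i(m)$ is contractible.

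The cocore of this handle is bounded by $B_i$ and induces the page framing. In a contractible manifold, the framing induced by a disk is the Seifert framing.
\end{proof}

\subsection{A sliceness obstruction}

We show that the other distinguished binding component is not slice. The reason is that the surgery framing of $c_i$ falls linearly in $m$ below the reference framing, while the contact framing of a suitable Legendrian representative does not.

\begin{lem}\label{lem:slice}
For all sufficiently large $m$, the manifold $W_i(m)$ is Stein, and for no $r\geq0$ does $B_{i'}$ bound a smoothly embedded disk in $W_i(m)\#r\CPb$ whose relative homology class is zero.
\end{lem}

\begin{proof}
The solid tori $N_j=A_j\times J_j$ are pairwise disjoint and miss $a_3\cup a_{i'}$. Choose product coordinates
\[
(q,w,s)\in\RR/\ZZ\times[-2,2]\times[0,1]
\]
on $N_j$, with $s$ the coordinate on $J_j$. We arrange that $c_i$ moves in the direction of increasing $q$ as $s$ increases, and that $ds-w\,dq$ is a positive contact form. The latter is achieved by choosing the sign of $w$. We also arrange that the center of $\Delta_i$ is $(q,w)=(0,1)$, and that the vector $\partial_w$ at this point is the same for all $j$. In $N_j$, the reference framing is then given by $\partial_w$.

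Place $a_3$ and $a_{i'}$ in two distinct pages outside the intervals $J_j$. By Subsection~\ref{sub:stein}, there is a Stein structure on $Q_i\times D^2$ for which $a_3$, $a_{i'}$ and the six cores $\{w=0,\ s=1/2\}$ are Legendrian, with contact framing equal to the page framing. By the Legendrian neighborhood theorem, each core has an arbitrarily small neighborhood contactomorphic to $(N_j,\ker(ds-w\,dq))$, with matching framing. By uniqueness of tubular neighborhoods, after an isotopy we may assume that the contact structure is $\ker(ds-w\,dq)$ on each $N_j$. None of these choices depends on $m$.

For an integer $e\geq1$, choose a diffeomorphism $h_e\colon[0,e]\to[0,1]$ with $0<h_e'\leq1$, such that $h_e'=1$ within distance $1/4$ of the endpoints. The arc
\[
\sigma_e=\{(q\bmod1,\ h_e'(q),\ h_e(q))\mid 0\leq q\leq e\}
\]
is Legendrian, is monotone in $s$, and winds $e$ times around the annulus. Its contact framing is given by $\partial_w$, since this vector lies in the contact planes and is transverse to $\sigma_e$. Thus $\sigma_{e_j}$ with its contact framing is isotopic, relative to its endpoints, to $c_i\cap N_j$ with the reference framing.

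Near its endpoints, $\sigma_e$ is independent of $e$. The six arcs of $c_i$ outside the $N_j$ are independent of $m$. We isotope these arcs once and for all, in the complement of the $N_j$, $a_3$ and $a_{i'}$, to Legendrian arcs that continue the arcs $\sigma_e$ smoothly. For every $m$, we obtain a Legendrian representative of $c_i$ whose contact framing is the reference framing plus an integer $\tau$. This integer comes entirely from the outside arcs, so it is independent of $m$.

Assume that $7m+\tau\geq2$, and stabilize $c_i$ exactly $7m+\tau$ times. Its surgery framing is now one less than its contact framing, so $W_i(m)$ is Stein. So is the manifold $Z$ obtained by attaching a further $2$-handle along $a_{i'}$ with framing $-1$ relative to the page.

In $M_m$, the curve $a_{i'}$ is isotopic to $B_{i'}$, with matching page framings. By Lemma~\ref{lem:mazur} applied to $W_{i'}(m)$, this framing is the Seifert framing. Hence $H_2(Z)$ is generated by a class $\zeta$ with $\zeta\cdot\zeta=-1$. By \eqref{eq:class}, $\zeta$ is the sum or the difference of the handles along $c_i$ and $a_{i'}$. Therefore
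\[
\langle c_1(Z),\zeta\rangle=\mathrm{rot}(c_i)\pm\mathrm{rot}(a_{i'}).
\]
As the signs of the stabilizations vary, this number runs through an arithmetic progression with $7m+\tau+1\geq3$ terms and difference $2$. We choose the signs so that $|\langle c_1(Z),\zeta\rangle|\geq2$.

Suppose that $B_{i'}$ bounded a disk as in the statement. Together with the core of the last handle, it would form a sphere in $Z\#r\CPb$ representing $\pm\zeta$. This contradicts Lemma~\ref{lem:adj}.
\end{proof}

\subsection{Symmetries of the boundary}

Choose points $\theta_j\in J_j$, with indices read modulo $6$. Let $N$ be the exterior of the six curves $C_j\times\{\theta_j\}$ in $P\times S^1$. Its boundary consists of six tori $S_1,\dots,S_6$ around these curves and the four tori $T_n=\partial_n\times S^1$. Manifolds of this kind were studied by Agol~\cite{Agol}; we include a proof of the property we need.

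\begin{lem}\label{lem:hyp}
The interior of $N$ admits a complete hyperbolic metric of finite volume.
\end{lem}

\begin{proof}
The manifold $P\times S^1$ is irreducible, and none of the removed curves lies in a ball. Hence $N$ is irreducible. Let $F_j=N\cap(P\times\{\theta_j\})$, a union of two pairs of pants, and let $F=\bigcup_jF_j$. This surface is incompressible, and it cuts $N$ into six copies of $P\times I$.

Let $T\subset N$ be an incompressible torus meeting $F$ in the least possible number of circles. These circles are essential in both $T$ and $F$. There is at least one, since a handlebody contains no incompressible torus. So $F$ cuts $T$ into incompressible annuli. Each such annulus in $P\times I$ is either vertical or parallel to an annulus in one end \cite{Wal}. By minimality, in the second case the annulus in the end contains the removed curve of that level.

The circles of $T\cap F$ are homotopic to one another, so they project to a single isotopy class in $P$. Every essential circle in a pair of pants is boundary-parallel. Hence this class is that of some $\partial_n$, or that of one of $x,y,z$.

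In the first case, all the annuli are vertical, and $T$ is parallel to $T_n$. In the second case, none is vertical, because $C_j$ and $C_{j+1}$ are not isotopic. Then $T$ meets just one $F_j$, and it consists of nested annuli passing over $C_j$ and nested annuli passing under $C_j$. The innermost annuli of the two kinds have the same boundary, so they form all of $T$. Thus $T$ is parallel to $S_j$.

Every incompressible torus in $N$ is therefore boundary-parallel. A Seifert fibered space with ten boundary tori does not have this property. The lemma follows from Thurston's hyperbolization theorem for Haken manifolds \cite{Thu}.
\end{proof}

\begin{lem}\label{lem:rigid}
For all sufficiently large $m$, the manifold $M_m$ is hyperbolic, and every self-diffeomorphism of $M_m$ takes $B_1$ to a knot isotopic to $B_1$ as an unoriented knot. The length of the shortest closed geodesic of $M_m$ tends to $0$ as $m\to\infty$.
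\end{lem}

\begin{proof}
On each boundary torus $T$ of $N$, let $\lambda_T$ be the slope of the page. Let $\mu_T$ be the meridian of the removed curve if $T=S_j$, and the fiber $\{\mathrm{pt}\}\times S^1$ if $T=T_n$. With suitable orientations, \eqref{eq:phi} shows that $M_m$ is the Dehn filling of $N$ along the slopes
\[
\mu_T+(\rho_Tm+\omega_T)\lambda_T,
\]
where the coefficients are
\[
\begin{array}{c|cccccc|cccc}
T&S_1&S_2&S_3&S_4&S_5&S_6&T_1&T_2&T_3&T_4\\ \hline
\rho_T&1&2&3&6&5&4&7&7&7&7\\
\omega_T&1&0&0&0&0&0&1&1&-1&0
\end{array}
\]
Here the curves $\lambda_{T_n}$ are oriented as $\partial P$, and the four fibers $\mu_{T_n}$ are oriented coherently. The core of the solid torus attached to $T_n$ is $B_n$.

All ten slopes tend to infinity. We apply Lemma~\ref{lem:hyp} and Thurston's hyperbolic Dehn surgery theorem (see \cite[Chapter~E]{BP}). For large $m$, the manifold $M_m$ is hyperbolic and the ten cores are geodesics. Their lengths tend to $0$, while the lengths of all other primitive closed geodesics are bounded below by a positive constant. Every self-diffeomorphism of a closed hyperbolic $3$-manifold is isotopic to an isometry \cite{Gab}. For large $m$, an isometry permutes the cores. It therefore restricts to a self-diffeomorphism of $N$ that permutes the filling slopes.

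Suppose that, for infinitely many $m$, some isometry moves $B_1$ to another core. The mapping class group of $N$ is finite, by Mostow--Prasad rigidity and \cite{Wal}. So there is a single diffeomorphism $f\colon N\to N$, with $f(T_1)\neq T_1$, that permutes the filling slopes for infinitely many $m$. After passing to a subsequence, there are signs $\varepsilon_T$ independent of $m$ such that
\[
f_*\bigl(\mu_T+(\rho_Tm+\omega_T)\lambda_T\bigr)=\varepsilon_T\bigl(\mu_{T'}+(\rho_{T'}m+\omega_{T'})\lambda_{T'}\bigr),\qquad T'=f(T).
\]
Both sides are affine functions of $m$. Comparing coefficients, and using that $f_*\lambda_T$ is primitive, we get
\begin{equation}\label{eq:slopes}
\rho_T=\rho_{T'},\qquad f_*\lambda_T=\varepsilon_T\lambda_{T'},\qquad f_*\mu_T=\varepsilon_T\bigl(\mu_{T'}+(\omega_{T'}-\omega_T)\lambda_{T'}\bigr).
\end{equation}

By the table, $f$ preserves each $S_j$ and its meridian, and permutes the tori $T_n$. Hence $f$ extends to a diffeomorphism of $P\times S^1$ that preserves each curve $C_j\times\{\theta_j\}$. The fiber generates the center of $\pi_1(P\times S^1)$, so its class is preserved up to sign. By \eqref{eq:slopes}, it follows that $\omega_{f(T_n)}=\omega_{T_n}$ for all $n$. Thus $f$ preserves $T_3$ and $T_4$, and it must exchange $T_1$ and $T_2$.

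Now consider $H_1(P\times S^1;\ZZ/2)$ modulo the class of the fiber, which is $H_1(P;\ZZ/2)$. The induced map sends $[y]=[\partial_2]+[\partial_3]$ to $[\partial_1]+[\partial_3]$. These classes are distinct. This is a contradiction, since $f$ preserves the curve $y\times\{\theta_2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $g\geq3$, and take $m$ large enough for Lemmas~\ref{lem:slice} and \ref{lem:rigid}. Put
\[
X_i=W_i(m)\#(g-3)\CPb\qquad(i=1,2).
\]
The manifolds $W_1(m)$ and $W_2(m)$ are contractible and have the same oriented boundary. By Freedman's theorem \cite{FQ}, they are orientation-preservingly homeomorphic. Hence so are the simply-connected manifolds $X_1$ and $X_2$.

Suppose that there is a diffeomorphism $X_1\to X_2$, preserving or reversing orientation. By Lemma~\ref{lem:mazur}, $B_1$ bounds a smooth disk in $W_1(m)$, and this disk has zero relative homology class in $X_1$. Its image is a disk in $X_2$ with zero relative class. By Lemma~\ref{lem:rigid}, the boundary of the image is isotopic to $B_1$. This contradicts Lemma~\ref{lem:slice} with $i=2$. So $(X_1,X_2)$ is an exotic pair.

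Each blow-up is a $2$-handle attached with framing $-1$ along a small circle in a page. We place these circles in the collar of $\partial_3$, away from $a_3$. Apply Proposition~\ref{prop:braid} to $Q_i$, with the $g-2$ curves consisting of $a_3$ and these circles, and with $Q_0$ the complementary component containing $\partial_4$. This gives a $(g,3;0,4)$-relative trisection of $X_i$. On the other hand, $\chi(X_i)=g-2$ and $\partial X_i=M_m$ is hyperbolic, so $g(X_i)\geq g$ by Lemma~\ref{lem:lower}. Hence $g(X_1)=g(X_2)=g$.

For $g=3$, the manifolds $X_i=W_i(m)$ are of Mazur type and Stein by Lemmas~\ref{lem:mazur} and \ref{lem:slice}. Finally, the last assertion of Lemma~\ref{lem:rigid} and Mostow rigidity show that the boundaries $M_m$ represent infinitely many homeomorphism types.
\end{proof}

\section{$4$-manifolds with trisection genus at most one}

The main case of the following proof examines the three regions of a genus-$1$ diagram, as is done for three boundary components in the proof of \cite[Proposition~3.3]{AT}.

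\begin{proof}[Proof of Theorem~\ref{main:one}]
Let $(\Sigma;\alpha,\beta,\gamma)$ be a diagram of $X$ of type $(g,k;p,b)$ with $g\leq1$. If $g=p$, then there are no curves, and $X\cong\Sigma\times D^2$ is a $1$-handlebody. Otherwise $(g,p)=(1,0)$ and $k\in\{b-1,b\}$. Each family is then a single curve, so no handle slides are possible.

If $k=b$, then the three curves are isotopic and non-separating. There is only one such diagram for each $b$. It is the connected sum of a genus-$0$ relative diagram with the genus-$1$ diagram of $S^1\times S^3$. Thus $X$ has the stated form with $Y=(S^1\times S^3)-\Int D^4$.

Let $k=b-1$. After an isotopy, any two of the curves meet once and there is no triple point; for instance, take geodesic representatives and perturb them. Cutting along $\alpha\cup\beta$ gives a square with $b$ holes, and $\gamma$ cuts off two opposite corners. So the holes are distributed among two triangles and a hexagon, and the hexagon is adjacent to each triangle along $\gamma$.

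By Lemma~\ref{lem:handle}, $X$ is a $1$-handlebody with one $2$-handle attached along $\gamma$. An arc $\eta$ in the square joining two different holes determines the cocore of a $1$-handle, and $\gamma$ passes over this handle at the points of $\gamma\cap\eta$.

If two holes lie in the same region, we can choose $\eta$ disjoint from $\gamma$. Then $X\cong X'\natural(S^1\times D^3)$, where $X'$ is given by the diagram cut along $\eta$. By induction on $b$, we may assume that each region contains at most one hole. Three cases remain.
\begin{itemize}
\item There is only one hole. Then $X$ is $D^4$ with a $2$-handle attached along a $\pm1$-framed unknot, that is, $\pm\CC P^2-\Int D^4$.
\item The hexagon and at least one triangle contain holes. Then we can choose $\eta$ to cross $\gamma$ once. The $2$-handle cancels a $1$-handle, and $X$ is a $1$-handlebody.
\item Exactly the two triangles contain holes. This diagram is unique up to a diffeomorphism, possibly reversing orientation. Let $V$ be the manifold it represents. It has one $1$-handle, over which $\gamma$ passes twice in the same direction. So $V$ is a rational homology ball with $H_1(V)\cong\ZZ/2$.
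\end{itemize}

This proves the first assertion. The four possibilities for $Y$ are distinguished by $H_2(X)$, $H_3(X)$ and the torsion of $H_1(X)$, and $n$ is then determined by $b_1(X)$. Hence homeomorphic manifolds on the list are diffeomorphic.
\end{proof}

Proposition~\ref{prop:braid} with $r=0$ gives a large supply of manifolds of genus at most $2$, but we have not found an exotic pair among them. We end with the remaining case.

\begin{qst}
Is there an exotic pair of $4$-manifolds with boundary in which both members have trisection genus at most $2$?
\end{qst}

\begin{thebibliography}{99}
\bibitem{Agol} I. Agol, \textit{Small $3$-manifolds of large genus}, Geom. Dedicata \textbf{102} (2003), 53--64.
\bibitem{AM} S. Akbulut and R. Matveyev, \textit{Exotic structures and adjunction inequality}, Turkish J. Math. \textbf{21} (1997), 47--53.
\bibitem{AR} S. Akbulut and D. Ruberman, \textit{Absolutely exotic compact $4$-manifolds}, Comment. Math. Helv. \textbf{91} (2016), 1--19.
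\bibitem{AT} N. Asano and N. Takahashi, \textit{Stein fillings of planar contact $3$-manifolds with relative trisection genus $2$}, arXiv:2606.10764.
\bibitem{BP} R. Benedetti and C. Petronio, \textit{Lectures on hyperbolic geometry}, Springer, 1992.
\bibitem{CGP} N. A. Castro, D. T. Gay and J. Pinz\'on-Caicedo, \textit{Diagrams for relative trisections}, Pacific J. Math. \textbf{294} (2018), 275--305.
\bibitem{CGP2} N. A. Castro, D. T. Gay and J. Pinz\'on-Caicedo, \textit{Trisections of $4$-manifolds with boundary}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), 10861--10868.
\bibitem{Eli} Y. Eliashberg, \textit{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. \textbf{1} (1990), 29--46.
\bibitem{Etn} J. B. Etnyre, \textit{Lectures on open book decompositions and contact structures}, Clay Math. Proc. \textbf{5}, Amer. Math. Soc., 2006, 103--141.
\bibitem{FM} B. Farb and D. Margalit, \textit{A primer on mapping class groups}, Princeton Univ. Press, 2012.
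\bibitem{FQ} M. H. Freedman and F. Quinn, \textit{Topology of $4$-manifolds}, Princeton Univ. Press, 1990.
\bibitem{Gab} D. Gabai, \textit{The Smale conjecture for hyperbolic $3$-manifolds: $\mathrm{Isom}(M^3)\simeq\mathrm{Diff}(M^3)$}, J. Differential Geom. \textbf{58} (2001), 113--149.
\bibitem{GK} D. Gay and R. Kirby, \textit{Trisecting $4$-manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.
\bibitem{Gom} R. E. Gompf, \textit{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998), 619--693.
\bibitem{HMP} K. Hayden, T. E. Mark and L. Piccirillo, \textit{Exotic Mazur manifolds and knot trace invariants}, Adv. Math. \textbf{391} (2021), 107994.
\bibitem{HP} K. Hayden and L. Piccirillo, \textit{New curiosities in the menagerie of corks}, arXiv:2005.08928.
\bibitem{KM} S. Kim and M. Miller, \textit{Trisections of surface complements and the Price twist}, Algebr. Geom. Topol. \textbf{20} (2020), 343--373.
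\bibitem{LCM} P. Lambert-Cole and J. Meier, \textit{Bridge trisections in rational surfaces}, J. Topol. Anal. \textbf{14} (2022), 655--708.
\bibitem{LM} P. Lisca and G. Mati\'c, \textit{Tight contact structures and Seiberg--Witten invariants}, Invent. Math. \textbf{129} (1997), 509--525.
\bibitem{OzbSti} B. Ozbagci and A. I. Stipsicz, \textit{Surgery on contact $3$-manifolds and Stein surfaces}, Springer, 2004.
\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \textit{The symplectic Thom conjecture}, Ann. of Math. \textbf{151} (2000), 93--124.
\bibitem{Tak22} N. Takahashi, \textit{Minimal genus relative trisections of corks}, arXiv:2208.08144.
\bibitem{Tak23} N. Takahashi, \textit{Exotic $4$-manifolds with small trisection genus}, arXiv:2308.00482.
\bibitem{Tak26b} N. Takahashi, \textit{Splittable relative trisections of exotic $4$-manifolds}, arXiv:2611.38561.
\bibitem{Thu} W. P. Thurston, \textit{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982), 357--381.
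\bibitem{Wal} F. Waldhausen, \textit{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.
\end{thebibliography}
\end{document}
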